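\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newenvironment{defn}{\begin{definition}\rm}{\end{definition}}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\br}{{\bf r}}
\newcommand{\Fg}{{\rm (Fg)}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\soc}{\operatorname{Soc}\nolimits}
\newcommand{\Tr}{\operatorname{Tr}\nolimits}
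\newcommand{\cone}{\operatorname{cone}\nolimits}
\newcommand{\ppq}{\leqslant}
\newcommand{\pgq}{\geqslant}

\begin{document}

\title[The cohomology of a tame symmetric algebra]
{The Ext algebra and the Hochschild cohomology of a tame symmetric algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16E40, 16G60, 16E30, 16D50}
\keywords{Tame algebra, symmetric algebra, Ext algebra, finite generation, periodic algebra, spherical twist.}

\begin{abstract}
We prove that a tame symmetric algebra over an algebraically closed field of positive characteristic satisfies the finite generation condition \Fg{} if and only if its Ext algebra is noetherian. Our methods also establish the periodicity conjecture for tame symmetric algebras in positive characteristic. In any characteristic, we show that if the Ext algebra is noetherian then a power of the Auslander--Reiten translate is a product of spherical twists, up to a unipotent automorphism.
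\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with the passage from the Ext algebra of a tame symmetric algebra to its Hochschild cohomology. We show that, in positive characteristic, the finite generation condition \Fg{} holds as soon as the Ext algebra is noetherian. We also prove the periodicity conjecture for tame symmetric algebras in positive characteristic. No classification of algebras is used.

Let $K$ be an algebraically closed field and let $A$ be a finite dimensional $K$-algebra with Jacobson radical $\br$. The Ext algebra of $A$ is $E(A)=\Ext^*_A(A/\br,A/\br)$. For a symmetric Brauer graph algebra, Antipov and Generalov \cite{AG} proved that $E(A)$ is finitely generated. Green, Schroll, Snashall and Taillefer \cite{GSST} then studied the degrees of the generators, and showed that generators of degree greater than $2$ are caused by periodic simple modules. Brauer graph algebras are the best understood tame symmetric algebras, and the present work began with the question of what the Ext algebra controls for the others.

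The support varieties of Snashall and Solberg \cite{SS} need more than finite generation of $E(A)$. The algebra $A$ satisfies \Fg{} if there is a commutative noetherian graded subalgebra $H$ of $\HH^*(A)$, with $H^0=\HH^0(A)$, over which $E(A)$ is a finitely generated module. Under this condition much of the theory of varieties for group algebras carries over to selfinjective algebras \cite{EHSST}. Among tame algebras, \Fg{} has been verified one family at a time; see for instance \cite{Du} for finite representation type, \cite{ESol} for radical cube zero, and \cite{ST} for a class of Brauer graph algebras. These proofs rest on a classification or on an explicit bimodule resolution, and neither is available for tame symmetric algebras in general.

Condition \Fg{} implies that $E(A)$ is noetherian. The converse fails even for tame selfinjective algebras \cite{BGMS}. Our main result, Theorem~\ref{thm:main}, is that the following are equivalent for a tame symmetric algebra in positive characteristic: (1)~$A$ satisfies \Fg, (2)~$E(A)$ is noetherian, and (3)~every simple module has a coprime pair of self-extensions. The last condition, given in Definition~\ref{def:pair}, concerns just two elements of $\Ext^*_A(S,S)$ for each simple module $S$, and involves no bimodules.

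The simplest case is that in which all the simple modules are periodic. Green, Snashall and Solberg \cite{GSS} showed that some syzygy of $A$ as a bimodule is then $A$ twisted by an automorphism. The periodicity conjecture (see \cite{ESk}) asserts that $A$ itself is a periodic bimodule. It holds for finite representation type \cite{Du} and for polynomial growth \cite{BES}, and it holds for weighted surface algebras \cite{ESk2}. Enomoto \cite{En} has recently disproved it, by changing two coefficients in the relations of a weighted surface algebra. In Theorem~\ref{thm:periodic} we show that the conjecture is true for every tame symmetric algebra in positive characteristic.

Both results come from a description of the Auslander--Reiten translate $\tau$ which is valid in every characteristic. Under condition (2) or (3), we find finitely many one-parameter families of modules which are spherical in the sense of Seidel and Thomas \cite{SeT}, with the grading taken periodically. In Theorem~\ref{thm:twist} we show that a power of $\tau^{-1}$ is a product of twists along these modules, composed with an automorphism of $A$. The model is the description of $\tau$ for gentle algebras as a rotation of the boundary of a surface \cite{OPS}; twists of stable categories were considered earlier by Dugas \cite{Du2}. Each twist receives a morphism from the identity functor, and this is the source of our Hochschild classes. Theorem~\ref{thm:order} shows that a power of the automorphism is unipotent modulo inner automorphisms.

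Two questions are not settled here. We do not prove that the Ext algebra of every tame symmetric algebra is noetherian. In characteristic zero we do not remove the unipotent automorphism, so there we obtain \Fg{} only when all unipotent automorphisms are inner.

Section~\ref{sec:notation} recalls the results on tame algebras that we use. Coprime pairs are constructed in Section~\ref{sec:growth}, and give rise to families of spherical modules in Section~\ref{sec:curves}. The twists are defined in Section~\ref{sec:twists} and compared with $\tau$ in Section~\ref{sec:translate}. We study the automorphism in Section~\ref{sec:order}, and prove the main results in Section~\ref{sec:fg}.

\section{Background and Notation}\label{sec:notation}

Throughout, $K$ is algebraically closed and $A$ is a finite dimensional symmetric $K$-algebra. We may assume that $A$ is basic and indecomposable, and that $A\neq K$. We fix a complete set of primitive orthogonal idempotents $e_i$, and an element $\omega_i\in e_iAe_i$ spanning $\soc e_iA$. We write $G=A/\br$ and $D=\Hom_K(-,K)$. Modules are right modules, and are finite dimensional unless we say otherwise. Tame algebras include those of finite representation type, and ``almost all'' means all but finitely many.

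We work in the stable module category, with suspension $\Sigma=\Omega^{-1}$; thus $\tau=\Omega^2$. The dimension and the summands of an object are those of its representative without projective summands. We set
\[h(X,Y)=\dim_K\sHom_A(X,Y),\qquad \tExt^i(X,Y)=\sHom_A(X,\Sigma^iY).\]
Auslander--Reiten duality gives
\begin{equation}\label{eq:duality}
h(X,Y)=h(Y,\Omega X).
\end{equation}
We call $X$ and $Y$ \emph{orthogonal}, and write $X\perp Y$, if $\tExt^*(X,Y)=0$. By \eqref{eq:duality} this relation is symmetric. The object $X$ is \emph{periodic} if $\Omega^nX\cong X$ for some $n>0$; this includes $X=0$.

Let $\cB$ be the stable category of those $A$-$A$-bimodules which are projective on each side. For $B\in\cB$, the functor $-\otimes B=-\otimes_AB$ is a triangle functor on the stable module category, and $-\otimes DB$ is both left and right adjoint to it. The bimodule $\Sigma^nA$ induces the functor $\Sigma^n$, and $\HH^n(A)=\Hom_\cB(A,\Sigma^nA)$ for $n\pgq1$. If $\varphi$ is an automorphism of $A$, then $X_\varphi$ denotes $X$ with its right action twisted by $\varphi$.

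A \emph{family} of modules is a vector bundle over a variety with an action of $A$. Tensoring with an object of $\cB$ takes families to families. The cones of the members of a vector space of homomorphisms form a family, up to projective summands. Since $h(X,Y)=\dim\Ext^1_A(X,\Omega Y)$, the function $h$ is upper semicontinuous on families.

We need the following form of the structure theory of tame algebras. Parts {\bf(1)} and {\bf(2)} are due to Crawley-Boevey \cite{CB1,CB2}. Part {\bf(3)} is contained in the description of Hom-spaces by Bautista, Drozd, Zeng and Zhang \cite{BDZZ}; it reflects the fact that, over a minimal bocs, the dashed arrows contribute freely to morphisms.

\begin{thm}\label{thm:CB}
Suppose that $A$ is tame and let $d\pgq1$. There is a finite set $\cC$ and, for each $c\in\cC$, a cofinite subset $U_c$ of $K$ with coordinate ring $\cO_c\subset K(x)$ and an $\cO_c$-$A$-bimodule $M_c$, free of finite rank over $\cO_c$, such that the modules
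\[Z_{c,\lambda}[m]=\cO_c/(x-\lambda)^m\otimes_{\cO_c}M_c\qquad(\lambda\in U_c,\ m\pgq1)\]
have the following properties.
\begin{enumerate}[\bf (1)]
\item For fixed $c$ and $\lambda$ they form a homogeneous tube, with mouth $Z_{c,\lambda}=Z_{c,\lambda}[1]$. Distinct pairs $(c,\lambda)$ give distinct tubes.
\item Almost all indecomposable modules of dimension at most $d$ occur among them.
\item There are integers $h_{cc'}$ such that $\dim\Hom_A(Z_{c,\lambda},Z_{c',\mu})$ is $h_{cc'}+1$ if $(c,\lambda)=(c',\mu)$, and is $h_{cc'}$ otherwise.
\end{enumerate}
\end{thm}

We call the elements $c$ of $\cC$ \emph{curves}, and the modules $Z_{c,\lambda}$ the \emph{points} of $c$. The theorem remains true if finitely many points are deleted. A direct sum of modules $Z[m]$, where each $Z$ is a point, is called \emph{tubular}. Its \emph{length on $c$} is the sum of the integers $m$ over the summands with $Z$ on $c$. A tubular module $C$ satisfies $\Omega^2C\cong C$. The almost split sequences show that $Z$ and $Z[m]$ generate the same thick subcategory.

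\begin{lemma}\label{lem:bounded}
Suppose that $A$ is tame. If $h(G,\Sigma^jX)$ is bounded on an infinite set of integers $j$, then $X$ is periodic. In particular, the thick subcategory generated by a periodic object consists of periodic objects.
\end{lemma}

\begin{proof}
We may assume that $X$ is indecomposable. The socle of $\Sigma^jX$ has length $h(G,\Sigma^jX)$, so infinitely many of the $\Sigma^jX$ have bounded dimension. By Theorem~\ref{thm:CB}, either two of them are isomorphic or one of them is tubular.
\end{proof}

The next two lemmas are standard; the second goes back to \cite{Li1} and \cite{GSS}.

\begin{lemma}\label{lem:open}
Let $S$ be a simple module. In a family over an irreducible variety, the members which are stably isomorphic to $S$ form an open set.
\end{lemma}

\begin{proof}
The multiplicity of $e_iA$ as a summand of $Y$ is the rank of $\omega_i$ on $Y$, and so is lower semicontinuous. If one member is $S\oplus P$ with $P$ projective, then the nearby members have $P$ as a summand. The dimension vector is constant, so the complement is $S$.
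\end{proof}

\begin{lemma}\label{lem:simples}
Let $B\in\cB$, and suppose that $S\otimes B$ is stably isomorphic to $S$ for every simple module $S$. Then $B\cong A_\psi$ in $\cB$, for an automorphism $\psi$ which fixes each $e_i$.
\end{lemma}

\begin{proof}
We may assume that $B$ has no projective bimodule summand, so that $(\soc A)B(\soc A)=0$. Now $S\otimes B$ embeds in $(\soc A)B$, so it has no projective summand and is isomorphic to $S$. It follows that $B\cong A$ as a left module, and so $B\cong A_\psi$ for an endomorphism $\psi$ of $A$. The right module $e_iA\otimes B$ is projective, has the same length as $e_iA$, and maps onto the top of $e_iA$. Thus it is isomorphic to $e_iA$. Hence $B$ is faithful on the right and $\psi$ is an automorphism. Since $\psi$ fixes the simple modules, we may change it by an inner automorphism so that it fixes each $e_i$.
\end{proof}

\section{Growth of the Ext algebra and coprime pairs}\label{sec:growth}

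In this section we extract from a noetherian Ext algebra the elements which we need later. We first bound the growth of $E(A)$. That a tame selfinjective algebra has complexity at most two was stated by Rickard \cite{Ri}. There is a gap in his argument (see \cite{Fa}), so we include a proof.

\begin{prop}\label{prop:growth}
Suppose that $A$ is tame. Then, for all modules $X$ and $Y$,
\[h(X,\Sigma Y)\ppq h(Y,X)+h(X,X)+h(Y,Y).\]
In particular, if $S$ and $S'$ are simple then the dimensions of $\tExt^{j+1}(S,S')$ and $\tExt^{j-1}(S,S')$ differ by at most $2$.
\end{prop}

\begin{proof}
Let $a\pgq1$ and $N=a(\dim X+\dim Y)$. Let $W$ be the vector space of cocycles defining extensions $0\to Y^a\to E\to X^a\to0$. We view $W$ as an affine subspace of the variety of $N$-dimensional modules. By Theorem~\ref{thm:CB}, every $N$-dimensional module occurs in one of finitely many families with at most $N$ parameters. Hence some isomorphism class meets $W$ in a subvariety of dimension at least $\dim W-N$. Let $E$ be a smooth point of a component of largest dimension of this subvariety. The tangent space at $E$ lies in the tangent space to the orbit of $E$, which consists of coboundaries. So the natural map $W\to\Ext^1_A(E,E)$ has rank at most $N$.

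This map is the surjection $W\to\Ext^1_A(X^a,Y^a)$ followed by
\[\sHom(X^a,\Sigma Y^a)\to\sHom(X^a,\Sigma E)\to\sHom(E,\Sigma E).\]
The kernel of the first arrow is a quotient of $\sHom(X^a,X^a)$, and that of the second is a quotient of $\sHom(Y^a,E)$. Therefore
\[a^2\bigl(h(X,\Sigma Y)-h(X,X)-h(Y,Y)-h(Y,X)\bigr)\ppq a(\dim X+\dim Y).\]
Letting $a$ grow gives the inequality. For the last statement, apply it to the pairs $(\Omega^jS,S')$ and $(S',\Omega^{j+1}S)$, and use \eqref{eq:duality}.
\end{proof}

We use the graded Goldie theorem of Goodearl and Stafford \cite{GS}. In a $\mathbb Z$-graded prime left noetherian ring, every essential graded left ideal contains a homogeneous regular element, and the homogeneous regular elements form a left Ore set.

\begin{lemma}\label{lem:ring}
Let $s\in\{0,1\}$, and let $R=\oplus_{j\pgq0}R_j$ be a locally finite graded left noetherian $K$-algebra with $\dim R_j=O(j^s)$. Then there is a homogeneous element $\zeta$ of positive even degree such that
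\[\sum_{j\ppq N}\dim(M/\zeta M)_j=O(N^s)\]
for every finitely generated graded left $R$-module $M$.
\end{lemma}

\begin{proof}
The minimal primes of $R$ are graded, and there are finitely many of them. Let $P_1,\dots,P_l$ be those which do not contain $R_{>0}$. The ideal $R_{>0}\cap\bigcap_{k\neq i}P_k$ has nonzero, and hence essential, image in $R/P_i$. So it contains a homogeneous element $a_i$ which is regular modulo $P_i$. After taking powers, the $a_i$ have the same even degree. Then $\zeta=\sum_ia_i$ is regular modulo every $P_i$.

The module $M$ has a finite graded filtration in which each factor is killed by a minimal prime. The function $\dim(M/\zeta M)_j$ is subadditive, so we may assume that $M$ is a module over $\bar R=R/P_i$, and is either torsion or torsion-free. In the torsion case, $M$ is a quotient of a finite sum of shifts of modules $\bar R/\bar Rb$, with $b$ homogeneous and regular. The partial sums of the Hilbert function of $\bar R/\bar Rb$ telescope, and are $O(N^s)$. In the torsion-free case $\zeta$ is injective on $M$, and the sum in the statement telescopes.
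\end{proof}

\begin{defn}\label{def:pair}
Let $S$ be a simple module and let $n\pgq1$. Two morphisms $\zeta,\xi\colon S\to\Sigma^{2n}S$ form a \emph{coprime pair of degree $2n$} if $\cone(\zeta)$ is periodic and is orthogonal to $\cone(\xi)$.
\end{defn}

The cone of a Yoneda power of $\zeta$ lies in the thick subcategory generated by $\cone(\zeta)$, and likewise for $\xi$. So, when $A$ is tame, Lemma~\ref{lem:bounded} allows us to replace $\zeta$ and $\xi$ by powers. In particular it is not important that they have the same degree at the outset, and we may use one degree for all the simple modules.

\begin{prop}\label{prop:pair}
Suppose that $A$ is tame and that $E(A)$ is left and right noetherian. Then every simple module has a coprime pair.
\end{prop}

\begin{proof}
Let $S$ be simple. The ring $R=\Ext^*_A(S,S)$ is a corner of $E(A)$. Hence $R$ is noetherian, and $M=\Ext^*_A(G,S)$ is a finitely generated left $R$-module. By Proposition~\ref{prop:growth} we may apply Lemma~\ref{lem:ring} to $R$ with $s=1$. Let $\zeta$ be the resulting element, of degree $2n$, and let $C=\cone(\zeta)$.

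For $j\pgq1$, the number $h(G,\Sigma^jC)$ is the sum of the dimensions of the cokernel of $\zeta\colon M_j\to M_{j+2n}$ and the kernel of $\zeta\colon M_{j+1}\to M_{j+1+2n}$. By Proposition~\ref{prop:growth}, the dimensions of the kernel and the cokernel of each such map differ by a bounded amount. Thus $\sum_{j=1}^Nh(G,\Sigma^jC)=O(N)$, and $C$ is periodic by Lemma~\ref{lem:bounded}. Fix an isomorphism $\Sigma^pC\cong C$ with $p>0$.

Induction on the length of $C$ shows that $\Ext^*_A(G,C)$ is a noetherian right $E(A)$-module. So $\Ext^{\pgq1}_A(S,C)$ is a finitely generated right $R$-module. Let $I$ be the annihilator in $R$ of $\tExt^*(S,C)$. The action of $R$ commutes with the periodicity isomorphism, so a homogeneous element of $R/I$ is determined by its action in $p$ consecutive degrees. Therefore $R/I$ has bounded Hilbert function.

By Lemma~\ref{lem:ring} with $s=0$, applied to the opposite ring of $R/I$, there is an element $\xi\in R$ of positive even degree which acts surjectively on $\tExt^*(S,C)$ in large degrees. We replace $\xi$ by its $p$-th power. By periodicity it then acts bijectively in all degrees, which means that $\cone(\xi)\perp C$. Suitable powers of $\zeta$ and $\xi$ form a coprime pair.
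\end{proof}

\section{Peripheral curves}\label{sec:curves}

From here until the end of Section~\ref{sec:order}, we assume that $A$ is tame and that every simple module has a coprime pair of degree $2n$. In this section we show that the cones in the pencil spanned by such a pair lie on curves of a very special kind.

Let $\cX$ be the set of all objects $S$ and $\Sigma S$ with $S$ simple. For a simple module $S$ with coprime pair $\zeta,\xi$, and for $t\in K$, we write $C^S_t=\cone(\zeta+t\xi)$. We fix an integer $d\pgq2(\dim A)^2$ which bounds the dimensions of all the $C^S_t$. The symbol $[Y\cong Y']$ stands for $1$ if $Y\cong Y'$, and for $0$ otherwise.

\begin{lemma}\label{lem:curves}
The curves in Theorem~\ref{thm:CB} may be chosen with the following further properties.
\begin{enumerate}[\bf (1)]
\item The functor $\Omega$ permutes the points, and induces an involution $c\mapsto\bar c$ of $\cC$.
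\item For $X\in\cX$, the number $r_c(X)=h(X,Z)$ is the same for all points $Z$ of $c$.
\item There are integers $s_{cc'}\pgq0$ such that, for all points $Z$ of $c$ and $Z'$ of $c'$,
\[h(Z,Z')=s_{cc'}+[Z\cong Z']+[Z\cong\Omega Z'].\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:CB} with $d\cdot\dim A$ in place of $d$. Keep those curves $c$ such that, for almost all points $Z$ of $c$, one of $Z$ and $\Omega Z$ has dimension at most $d$. For such a curve, $\Omega Z$ lies at the mouth of a homogeneous tube, and so is a point for almost all $Z$. The set of $\lambda$ for which $\Omega Z_{c,\lambda}$ lies on a given curve is constructible. Hence almost all of the $\Omega Z$ lie on a single curve $\bar c$. Since $\Omega^2Z\cong Z$, the curve $\bar c$ has been kept and $\bar{\bar c}=c$. After deleting finitely many points we have {\bf(1)}, and also {\bf(2)} by semicontinuity.

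By {\bf(2)} and \eqref{eq:duality}, the projective cover $P$ of $Z'$ depends only on $c'$. Since $P$ is injective, $\dim\Hom_A(Z,P)$ depends only on $c$ and $c'$. Part {\bf(3)} now follows from Theorem~\ref{thm:CB}{\bf(3)} and the exact sequence
\[0\to\Hom_A(Z,\Omega Z')\to\Hom_A(Z,P)\to\Hom_A(Z,Z')\to\sHom_A(Z,Z')\to0.\qedhere\]
\end{proof}

We fix such a set of curves.

\begin{lemma}\label{lem:cones}
For each $X\in\cX$ there are integers $N_c(X)\pgq0$, and pairwise orthogonal tubular modules $C_1,C_2,\dots$ of length $N_c(X)$ on each curve $c$, such that each $C_i$ is the cone of a morphism $X\to\Sigma^{2n}X$. For every $j\pgq1$ there is a triangle
\begin{equation}\label{eq:triangle}
X\to\Sigma^{2nj}X\to C_1\oplus\dots\oplus C_j\to\Sigma X.
\end{equation}
Moreover, we may take $N_c(\Sigma S)=N_{\bar c}(S)$ for each simple module $S$.
\end{lemma}

\begin{proof}
It is enough to treat $X=S$ and then apply $\Sigma$. Since $C^S_0$ is periodic, being orthogonal to $C^S_0$ is an open condition on a family. It holds for $\cone(\xi)$, and therefore for almost all $C^S_t$.

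Suppose that an indecomposable object $Y$ is a summand of $C^S_t$ for infinitely many $t$. Then $Y\perp C^S_0$. On the other hand, semicontinuity gives $h(Y,C^S_t)\pgq1$ for every $t$, including $t=0$. This is a contradiction. By Theorem~\ref{thm:CB}{\bf(2)}, it follows that almost all $C^S_t$ are tubular.

Thus there is an infinite set of $t$ for which $C^S_t$ is tubular, is orthogonal to $C^S_0$, and has a fixed length $N_c(S)$ on each curve $c$. For each such $t$, semicontinuity shows that $C^S_t\perp C^S_{t'}$ for almost all $t'$. So we can choose $C_1,C_2,\dots$ inductively. The Yoneda product of the first $j$ corresponding morphisms has a cone which is an iterated extension of $C_1,\dots,C_j$. By orthogonality it is their direct sum.
\end{proof}

We say that a curve $c$ is \emph{peripheral} if $N_c(X)>0$ for some $X\in\cX$. In this case $\bar c$ is also peripheral.

\begin{prop}\label{prop:peripheral}
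Let $c$ be a peripheral curve. Then $s_{cc'}=0$ for every curve $c'$. In particular, a point $Z$ of $c$ is orthogonal to every point other than $Z$ and $\Omega Z$.
\end{prop}

\begin{proof}
Choose $X$ with $N_c(X)>0$, and let $Z'$ be a point of $c'$. Since $Z'$ is periodic, \eqref{eq:triangle} shows that $\sum_{i=1}^j\bigl(h(C_i,Z')+h(C_i,\Sigma Z')\bigr)$ is bounded independently of $j$. Hence $C_i\perp Z'$ for some $i$. Now $C_i$ has a summand $Z[m]$ with $Z$ on $c$, and so $Z\perp Z'$. The result follows from Lemma~\ref{lem:curves}{\bf(3)}.
\end{proof}

\section{Spherical twists}\label{sec:twists}

We now attach a bimodule to each point of a peripheral curve. The construction is that of Seidel and Thomas \cite{SeT}, with the field $K$ replaced by a ring of Laurent polynomials.

\begin{prop}\label{prop:twist}
Let $Z$ be a point of a peripheral curve. There is a morphism $w_Z\colon A\to T_Z$ in $\cB$ with the following properties.
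\begin{enumerate}[\bf (1)]
\item For every $X$, the cone of $X\to X\otimes T_Z$ is $\oplus_{Z'}Z'^{\,h(X,Z')}$, where $Z'$ runs over the $\Omega$-orbit of $Z$.
\item The functor $-\otimes T_Z$ is fully faithful on the stable module category.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\in\{1,2\}$ be the period of $Z$, and let $P$ be the minimal complete projective resolution of $Z$. An isomorphism $Z\cong\Sigma^pZ$ lifts to an invertible chain map $u$ of $P$ of degree $p$. This makes $P$ a differential graded left module over $\Gamma=K[u,u^{-1}]$. As $\Gamma$ is a graded division ring, every differential graded $\Gamma$-module is homotopy equivalent to its cohomology. Consider the complex
\[Q=\Hom_A(P,A)\otimes_\Gamma P.\]
Its terms are finitely generated projective bimodules. Both $P$ and $\Hom_A(P,A)$ are acyclic, and hence contractible over $\Gamma$. So $Q$ is contractible as a complex of left $A$-modules, and also as a complex of right $A$-modules. Therefore the cokernel $F$ of $Q^{-1}\to Q^0$ belongs to $\cB$. Evaluation gives a morphism $F\to A$, which we complete to a triangle
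\[F\to A\stackrel{w_Z}{\longrightarrow}T_Z\to\Sigma F.\]

For a module $X$ we have $X\otimes Q=\Hom_A(P,X)\otimes_\Gamma P$. This is naturally homotopy equivalent to $\tExt^*(Z,X)\otimes_\Gamma P$. Hence there is a natural stable isomorphism
\[X\otimes F\cong\bigoplus_{i\bmod p}\sHom(\Sigma^iZ,X)\otimes_K\Sigma^iZ,\]
under which $X\otimes F\to X$ is evaluation. By \eqref{eq:duality} we have $h(\Sigma^iZ,X)=h(X,\Sigma^{i+1}Z)$, and {\bf(1)} follows.

For {\bf(2)}, note that $Z$ and the objects orthogonal to it form a spanning class. By \cite[Theorem~2.3]{Br}, it suffices to show that the functor is bijective on $\tExt^*$ between members of this class. On objects orthogonal to $Z$, the morphism $w_Z$ is an isomorphism. So it remains to show that $Z\otimes T_Z$ is a shift of $Z$, and that the functor is injective on $\tExt^*(Z,Z)$.

By Lemma~\ref{lem:curves}{\bf(3)} and Proposition~\ref{prop:peripheral}, $\tExt^*(Z,Z)$ has rank two over $\Gamma$. A basis is given by the identity and the class $\varepsilon\colon\Sigma Z\to Z$ of the almost split sequence. We have $\varepsilon^2=0$, and every nonzero graded ideal contains $\varepsilon$. Thus $Z\otimes F=(1\otimes Z)\oplus(\varepsilon\otimes Z)$, and evaluation is the split epimorphism $(1,\varepsilon)$. Its kernel $\Sigma^{-1}Z\otimes T_Z$ is a shift of $Z$, embedded by $(\pm\varepsilon,1)$, and the same holds after applying $\Sigma$. The morphism $\varepsilon\otimes F$ carries the summand labelled $1$ isomorphically onto the summand labelled $\varepsilon$, and kills the other summand. So it is nonzero on the kernel of evaluation. Hence $\varepsilon\otimes T_Z\neq0$, as required.
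\end{proof}

A \emph{divisor} is a finite set $\cD$ of points of peripheral curves which is stable under $\Omega$. Choose representatives $Z_1,\dots,Z_l$ for its $\Omega$-orbits, and let
\[w_\cD\colon A\to T_\cD=T_{Z_1}\otimes\dots\otimes T_{Z_l}\]
be the tensor product of the $w_{Z_i}$. For the empty divisor, $w_\cD$ is the identity of $A$. Distinct orbits are orthogonal by Proposition~\ref{prop:peripheral}, and so we have the following consequence.

\begin{cor}\label{cor:twist}
For a divisor $\cD$, the functor $-\otimes T_\cD$ is fully faithful, and the cone of $X\to X\otimes T_\cD$ is $\oplus_{Z\in\cD}Z^{h(X,Z)}$. In particular, $w_\cD$ is an isomorphism on every object orthogonal to $\cD$.
\end{cor}

\section{The Auslander--Reiten translate as a product of twists}\label{sec:translate}

The aim of this section is to compare the triangles \eqref{eq:triangle} with those of Corollary~\ref{cor:twist}. The main step is Proposition~\ref{prop:ratio}, which shows that the lengths $N_c(X)$ are proportional to the numbers $r_c(X)$.

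Fix a peripheral curve $c$, and write $\cO=\cO_c$ and $Z_\lambda=Z_{c,\lambda}$. For a module $X$, let
\[L(X)=\sHom_A(X,M_c).\]
This is a finitely generated $\cO$-module, and $L$ takes triangles to long exact sequences.

\begin{lemma}\label{lem:L}
\begin{enumerate}[\bf (1)]
\item If $X$ is an even shift of an object of $\cX$, then $L(X)$ is free, and the natural map $L(X)/(x-\lambda)^mL(X)\to\sHom(X,Z_\lambda[m])$ is bijective for all $\lambda\in U_c$ and $m\pgq1$.
\item If $C$ is tubular of length zero on $c$, then $L(C)$ is torsion and $L(\Omega C)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $(x-\lambda)^m$ on $M_c$ gives, for any $X$, an exact sequence
\[0\to L(X)/(x-\lambda)^mL(X)\to\sHom(X,Z_\lambda[m])\to\{y\in L(\Omega X)\mid(x-\lambda)^my=0\}\to0.\]
In case {\bf(1)}, the number $h(X,Z_\lambda)$ does not depend on $\lambda$, and so equals the rank of $L(X)$. Taking $m=1$, we see that $L(X)$ and $L(\Omega X)$ are torsion-free. This proves {\bf(1)}.

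For {\bf(2)} we may assume that $C$ is a point which is not on $c$. It is orthogonal to almost all $Z_\lambda$, so $L(C)$ is torsion. By Lemma~\ref{lem:curves}{\bf(3)} and Proposition~\ref{prop:peripheral}, the space $\sHom(\Omega C,Z_\lambda)$ is either zero or spanned by an isomorphism. An isomorphism does not lift along $Z_\lambda[2]\to Z_\lambda$, and so does not lift to $M_c$. Hence $L(\Omega C)/(x-\lambda)L(\Omega C)=0$ for all $\lambda\in U_c$, and $L(\Omega C)=0$.
\end{proof}

In particular, if $X\in\cX$ and $C$ is tubular then $h(X,C)=\sum_{c'}r_{c'}(X)\ell_{c'}$, where $\ell_{c'}$ is the length of $C$ on $c'$. Indeed, the proof of {\bf(1)} applies to every curve.

\begin{prop}\label{prop:ratio}
Let $c$ be a peripheral curve. Then there is a rational number $m_c>0$ such that $N_c(X)=m_cr_c(X)$ for all $X\in\cX$. Moreover $m_{\bar c}=m_c$.
\end{prop}

\begin{proof}
Let $X,X'\in\cX$ and set $q=h(X,\Sigma X')$. Let $a(j)$ be the codimension in $\sHom(X,\Sigma^{2nj}X')$ of the subspace of morphisms $f$ with $L(f)=0$. By Lemma~\ref{lem:L}{\bf(1)}, $L(f)=0$ if and only if the composite of $f$ with every morphism to every $Z_\lambda$ is zero. This condition is invariant under $\Omega^2$. So $a(j)$ may equally be computed in $\sHom(\Omega^{2nj}X,X')$. We estimate it in two ways.

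\textit{A lower bound.} Let $C'$ be the third term of the triangle \eqref{eq:triangle} for $X'$, and let $C'_c$ be the sum of its summands on $c$. The map
\[\sHom(X,\Sigma^{2nj}X')\to\sHom(X,C'_c)\]
has a cokernel of dimension at most $q$. By Lemma~\ref{lem:L}{\bf(1)}, it kills every $f$ with $L(f)=0$. Therefore
\begin{equation}\label{eq:lower}
a(j)\pgq jN_c(X')r_c(X)-q.
\end{equation}

\textit{An upper bound.} Put $Y=\Omega^{2nj}X$. Shifting \eqref{eq:triangle} gives a triangle $Y\stackrel{g}{\to}X\to C\to\Sigma Y$, and hence an exact sequence
\[\sHom(X,X')\to\sHom(Y,X')\to\sHom(\Omega C,X')\stackrel{\delta}{\to}\sHom(\Omega X,X').\]
Write $C=C_c\oplus C''$, where $C_c$ is the sum of the summands on $c$. Let $W\subset\sHom(Y,X')$ be the subspace of morphisms which vanish on $\Omega C_c$. By \eqref{eq:duality}, its codimension is at most
\[h(\Omega C_c,X')=h(X',C_c)=jN_c(X)r_c(X').\]
We shall show that $\{L(f)\mid f\in W\}$ has dimension bounded independently of $j$.

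The target of $\delta$ has dimension $q$. So the kernel of $\delta$ on $\sHom(\Omega C'',X')$ is spanned by elements which are each supported on at most $q+1$ indecomposable summands of $C''$. For a set $I$ of at most $q+1$ such summands, with sum $C_I$, form the triangle
\[Y_I\stackrel{g_I}{\longrightarrow}X\to C_I\to\Sigma Y_I.\]
The projection $C\to C_I$ extends to a morphism of triangles, which gives $y_I\colon Y\to Y_I$ with $g_Iy_I=g$. An element of the kernel of $\delta$ which is supported on $I$ comes from a morphism $f_I\colon Y_I\to X'$. It follows that $W$ is spanned by morphisms of the form $f_Iy_I$, where we allow $I=\emptyset$. By Lemma~\ref{lem:L}, the map $L(g_I)\colon L(X)\to L(Y_I)$ is bijective. Hence
\[L(f_Iy_I)=L(g)\circ\sigma,\qquad\text{where }\ \sigma=L(g_I)^{-1}L(f_I)\in\Hom_\cO(L(X'),L(X)).\]

Fix homomorphisms $\alpha_k\colon X\to M_c$ and $\alpha'_l\colon X'\to M_c$ which represent bases of $L(X)$ and $L(X')$. The entries $\sigma_{kl}$ of $\sigma$ are the unique elements of $K(x)$ such that, for each $l$, the map
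\[\alpha'_lf_I-\sum_k\sigma_{kl}\,\alpha_kg_I\colon\ Y_I\to K(x)\otimes_\cO M_c\]
extends to the injective envelope of $Y_I$. The dimension of $Y_I$ is bounded independently of $j$ and $I$. So this is a linear system over $K(x)$ of bounded size. Its coefficients lie in a fixed finite dimensional $K$-subspace of $K(x)$, spanned by $1$, the structure constants of $M_c$ and the entries of the $\alpha_k$ and $\alpha'_l$. By Cramer's rule, each $\sigma_{kl}$ is a quotient of two polynomials of bounded degree. But $\sigma_{kl}\in\cO$, so its poles lie in a fixed finite set. Thus all the maps $\sigma$ lie in one finite dimensional space. This gives a constant $b$ with
\begin{equation}\label{eq:upper}
a(j)\ppq jN_c(X)r_c(X')+b.
\end{equation}

From \eqref{eq:lower} and \eqref{eq:upper} we obtain $N_c(X')r_c(X)\ppq N_c(X)r_c(X')$. By symmetry, equality holds.

Now choose $X$ with $N_c(X)>0$, and suppose that $r_c(X)=0$. Then $\sHom(Z_\lambda[m],\Sigma X)=0$ for all $\lambda$ and $m$. So each $C_i$ in Lemma~\ref{lem:cones} has a summand in common with the indecomposable object $\Sigma^{2n}X$. This is impossible, since the $C_i$ are pairwise orthogonal. Hence we may take $m_c=N_c(X)/r_c(X)$. Finally, $m_{\bar c}=m_c$ because $N_{\bar c}(\Sigma S)=N_c(S)$ and $r_{\bar c}(\Sigma S)=r_c(S)$.
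\end{proof}

Fix $j\pgq1$ such that all the numbers $jm_c$ are even integers, and put $\nu=2nj$. We call a divisor \emph{admissible} if it has exactly $jm_c$ points on each peripheral curve $c$. The $\Omega$-orbits of points have one or two elements and $m_{\bar c}=m_c$. So there are admissible divisors avoiding any given finite set of points. We now come to the main result of this section.

\begin{thm}\label{thm:twist}
Let $\cD$ be an admissible divisor. Then there is an automorphism $\varphi$ of $A$, fixing each $e_i$, such that $T_\cD\cong\Sigma^\nu A_\varphi$ in $\cB$.
\end{thm}

\begin{proof}
Let $S$ be a simple module and put $\ell_c=jN_c(S)$. Let $V$ be the variety of tuples $v=(v_c)$, where $v_c$ is an $\ell_c\times\ell_c$ matrix with eigenvalues in $U_c$. It is irreducible. The matrix $v_c$ makes $K^{\ell_c}$ into an $\cO_c$-module, and the modules
\[C(v)=\bigoplus_cK^{\ell_c}\otimes_{\cO_c}M_c\]
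form a family over $V$. Its members are precisely the tubular modules of length $\ell_c$ on each $c$. The dimensions of $\Hom_A(C(v),S)$ and $\Ext^1_A(C(v),S)$ are $h(\Sigma S,C(v))$ and $h(S,C(v))$, and these do not depend on $v$. Hence the cocycles defining extensions
\[0\to S\to E\to C(v)\to0\]
form a vector bundle over $V$. We thus have a family of modules $E$ over an irreducible variety.

By \eqref{eq:triangle}, some member of this family is stably isomorphic to $\Sigma^\nu S$. By Corollary~\ref{cor:twist}, the cone of $S\to S\otimes T_\cD$ has length $jm_cr_c(S)$ on each peripheral curve $c$, and this is $\ell_c$ by Proposition~\ref{prop:ratio}. On the other curves both lengths are zero. So some member is stably isomorphic to $S\otimes T_\cD$. Since $-\otimes T_\cD$ is fully faithful, this member satisfies $E\otimes DT_\cD\cong S$.

By Lemma~\ref{lem:open}, the conditions $\Omega^\nu E\cong S$ and $E\otimes DT_\cD\cong S$ are open. Each holds somewhere, so they hold simultaneously at some point. Therefore $S\otimes\Sigma^\nu DT_\cD\cong S$ for every simple module $S$. Lemma~\ref{lem:simples} now gives $\Sigma^\nu DT_\cD\cong A_\psi$. Applying $D$ proves the theorem, with $\varphi=\psi^{-1}$.
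\end{proof}

\section{The order of the automorphism}\label{sec:order}

In this section we fix an admissible divisor $\cD$, and study the automorphism $\varphi$ of Theorem~\ref{thm:twist}. We show that $\varphi$ preserves the socle up to sign, and that it fixes almost all tubular modules of small dimension. These two facts are played off against each other in Theorem~\ref{thm:order}.

\begin{lemma}\label{lem:socle}
We have $\varphi(\omega_i)=\pm\omega_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $\theta$ be a symmetrizing form on $A$. Then $\theta(\varphi^{-1}(a))=\theta(za)$ for some central unit $z$. The centre of $A$ is local, so $z$ is the sum of a scalar $z_0$ and a nilpotent element. Since $\theta(\omega_i)\neq0$, we have $\varphi^{-1}(\omega_i)=z_0\omega_i$. We must show that $z_0=\pm1$.

We recall the trace which gives the duality \eqref{eq:duality}; see \cite{Li2}. Take an exact sequence $0\to\Omega X\stackrel{\iota}{\to}P\stackrel{\pi}{\to}X\to0$ with $P$ projective. For $f\colon X\to\Omega X$, let $\Tr_X(f)$ be the value of $\theta$ on the Hattori--Stallings trace of the endomorphism $\iota f\pi$ of $P$. It depends only on the stable class of $f$, and is invariant under stable isomorphisms of $X$. The pairing $(f,g)\mapsto\Tr_X(gf)$ between $\sHom(X,Y)$ and $\sHom(Y,\Omega X)$ is perfect. The cyclic property of traces gives $\Tr_{\Omega X}(\Omega f)=\pm\Tr_X(f)$, and the definition gives $\Tr_{X_\varphi}(f_\varphi)=\Tr_X(zf)$. Since $T_\cD\cong\Sigma^\nu A_\varphi$, it follows that
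\[\Tr_{X\otimes T_\cD}(f\otimes T_\cD)=\pm\Tr_X(zf).\]

Let $X$ be an indecomposable object orthogonal to $\cD$. If $\cD$ is empty we may take a simple module, and otherwise we may take a point which is not in $\cD$. The morphism $w_\cD$ is induced by a map of bimodules, so it is natural and commutes with $\Omega$. It is an isomorphism on $X$. Hence the left hand side above equals $\Tr_X(f)$. Now let $f$ be the class of the almost split sequence ending in $X$. Then $zf=z_0f$ and $\Tr_X(f)\neq0$. Thus $z_0=\pm1$.
\end{proof}

A one-parameter subgroup $K^\times\to\operatorname{Aut}(A)$ is the same thing as a $\mathbb Z$-grading of $A$. The next lemma does not use tameness.

\begin{lemma}\label{lem:grading}
Suppose that $A$ has a $\mathbb Z$-grading in which all the $e_i$ and $\omega_i$ have degree zero. Then one of the following holds.
\begin{enumerate}[\bf (1)]
\item The group $K^\times$ acts on $A$ by inner automorphisms.
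\item There is an indecomposable module of dimension at most $2(\dim A)^2$ whose twists by $K^\times$ lie in infinitely many isomorphism classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw an edge of weight $s$ from $i$ to $k$ whenever $(e_iAe_k)_s\neq0$. A nonzero element $a$ of this space satisfies $ab=\omega_i$ for some homogeneous $b\in e_kAe_i$. So there is also an edge of weight $-s$ from $k$ to $i$. If every closed walk has total weight zero, then there are integers $g_i$ such that each edge from $i$ to $k$ has weight $g_i-g_k$. In this case $\lambda\in K^\times$ acts as conjugation by $\sum_i\lambda^{g_i}e_i$, and {\bf(1)} holds.

Otherwise, choose a closed walk of nonzero weight whose length $l$ is minimal. Its vertices are distinct, and we label them by the integers modulo $l$. Let $e$ be the sum of the corresponding idempotents, and let $B=eAe$. We claim that there are homogeneous elements
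\[a_k\in e_k(\rad B)e_{k+1},\qquad b_k\in e_{k+1}(\rad B)e_k\qquad(k\bmod l),\]
linearly independent modulo $\rad^2B$, with $\sum_k\deg a_k\neq\sum_k\deg b_k$.

If $l=1$, then the local algebra $B$ has nonzero elements of both positive and negative degree. So the same is true of $\rad B/\rad^2B$, and the claim follows.

Suppose that $l\pgq2$. Then each $e_iAe_i$ is concentrated in degree zero. Let $s_k$ be the weight of the edge of the walk from $k$ to $k+1$, and let $M=(e_kAe_{k+1})_{s_k}$. Suppose that a nonzero element of $M$ were a product of homogeneous elements of $e_kAe_i$ and $e_iAe_{k+1}$, for a third vertex $i$ of the walk. Then the two new edges would split the walk into two shorter closed walks, whose weights add up to a nonzero number. This contradicts minimality. Therefore
\[M\cap\rad^2B=\rad(e_kAe_k)M+M\rad(e_{k+1}Ae_{k+1})\neq M,\]
and we choose $a_k\in M$ outside $\rad^2B$. The reversed walk gives $b_k$, of degree $-s_k$, in the same way. If $l\pgq3$ these elements join distinct ordered pairs of vertices. If $l=2$, those which join the same pair have different degrees. This proves the claim.

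Extend the $a_k$ and $b_k$ to a homogeneous basis of $\rad B/\rad^2B$, with each element in some $e_iBe_{i'}$. For nonzero scalars $\alpha_k$ and $\beta_k$, define a $B/\rad^2B$-module $N$ with basis elements $y_k$ and $z_k$ at each vertex $k$ by
\[y_ka_k=\alpha_kz_{k+1},\qquad y_{k+1}b_k=\beta_kz_k,\]
all other products with the basis of $\rad B/\rad^2B$ being zero. An isomorphism between two such modules acts diagonally on the top and on the radical. So the ratio $\prod_k\alpha_k/\prod_k\beta_k$ is an invariant of $N$. Twisting by $\lambda$ multiplies this ratio by a nonzero power of $\lambda$. Hence $N$ has infinitely many non-isomorphic twists.

The $A$-module $Y=N\otimes_BeA$ has dimension at most $2(\dim A)^2$, and $Ye\cong N$. So $Y$ also has infinitely many non-isomorphic twists, and the same is true of one of its indecomposable summands.
\end{proof}

\begin{thm}\label{thm:order}
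Some power of $\varphi$ is the product of an inner automorphism and a unipotent automorphism. In particular, if $K$ has positive characteristic then some power of $\varphi$ is inner.
\end{thm}

\begin{proof}
Let $\mathbb H$ be the Zariski closure in $\operatorname{Aut}(A)$ of the group generated by $\varphi$. It is commutative, so its identity component is the product of a torus $\mathbb T$ and a unipotent group. This component contains a power of $\varphi$. By Lemma~\ref{lem:socle}, $\mathbb T$ fixes all the $e_i$ and $\omega_i$. It is enough to show that every one-parameter subgroup of $\mathbb T$ acts by inner automorphisms.

Suppose that one of them does not. By Lemma~\ref{lem:grading}, there is an indecomposable module of dimension at most $d$ with an infinite $\mathbb T$-orbit. By Theorem~\ref{thm:CB}{\bf(2)}, this orbit contains a module $Y=Z[m]$, where $Z$ is a point which is not in $\cD$. Proposition~\ref{prop:peripheral} shows that $Y$ is orthogonal to $\cD$. Hence
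\[Y\cong Y\otimes T_\cD\cong(\Sigma^\nu Y)_\varphi\cong Y_\varphi.\]
The stabilizer of the isomorphism class of $Y$ is a constructible subgroup of $\operatorname{Aut}(A)$, and so is closed. It therefore contains $\mathbb T$, which is a contradiction.

In characteristic $p>0$ a unipotent automorphism has order a power of $p$, and the last statement follows.
\end{proof}

\section{Finite generation and periodicity}\label{sec:fg}

We can now prove the results announced in the Introduction.

\begin{thm}\label{thm:main}
Let $A$ be a tame symmetric algebra over an algebraically closed field $K$. Assume that $K$ has positive characteristic, or that every unipotent automorphism of $A$ is inner. Then the following are equivalent:
\begin{enumerate}[\bf (1)]
\item $A$ satisfies \Fg,
\item the Ext algebra $E(A)$ is left and right noetherian,
\item every nonprojective simple $A$-module has a coprime pair.
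\end{enumerate}
When these conditions hold, $E(A)$ is a finitely generated module over a subalgebra of $\HH^*(A)$ generated by two elements of positive even degree.
\end{thm}

\begin{proof}
If {\bf(1)} holds then $E(A)$ is finitely generated as a module over a commutative noetherian ring whose even part acts centrally, and {\bf(2)} follows. Proposition~\ref{prop:pair} shows that {\bf(2)} implies {\bf(3)}.

Assume {\bf(3)}, and choose disjoint admissible divisors $\cD$ and $\cD'$. By Theorems~\ref{thm:twist} and \ref{thm:order}, there is $N\pgq1$ such that both $T_\cD^{\otimes N}$ and $T_{\cD'}^{\otimes N}$ are isomorphic to $\Sigma^{N\nu}A$ in $\cB$. So the $N$-th tensor powers of $w_\cD$ and $w_{\cD'}$ define elements
\[\eta,\eta'\in\HH^{N\nu}(A).\]
Let $Y$ be the cone of the morphism $G\to\Sigma^{N\nu}G$ induced by $\eta$. By Corollary~\ref{cor:twist}, $Y$ lies in the thick subcategory generated by $\cD$. Thus $Y$ is orthogonal to $\cD'$, and $\eta'$ induces an isomorphism $Y\to\Sigma^{N\nu}Y$. It follows that $\Ext^{\pgq1}_A(G,Y)$ is a finitely generated $K[\eta']$-module.

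The long exact sequence for $Y$ embeds $E(A)/\eta E(A)$, in degrees greater than $N\nu$, into this module. The embedding is $K[\eta']$-linear, so $E(A)/\eta E(A)$ is finitely generated over $K[\eta']$. Since $\eta$ has positive degree, $E(A)$ is finitely generated over $K[\eta,\eta']$. The subalgebra of $\HH^*(A)$ generated by $\HH^0(A)$, $\eta$ and $\eta'$ is commutative and noetherian. Hence {\bf(1)} holds.
\end{proof}

\begin{thm}\label{thm:periodic}
Let $A$ be a tame symmetric algebra over an algebraically closed field of positive characteristic. If every simple $A$-module is periodic, then $A$ is periodic as a bimodule.
\end{thm}

\begin{proof}
Choose $n$ such that $\Sigma^{2n}S\cong S$ for every simple module $S$. An isomorphism $\zeta\colon S\to\Sigma^{2n}S$ and the morphism $\xi=0$ form a coprime pair, and all the cones $C^S_t$ are zero. So there are no peripheral curves, and the empty divisor is admissible. Theorem~\ref{thm:twist} gives $A\cong\Sigma^\nu A_\varphi$, and a power of $\varphi$ is inner by Theorem~\ref{thm:order}. Hence $\Sigma^{N\nu}A\cong A$ for some $N\pgq1$.
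\end{proof}

Condition \Fg{} implies that $\Ext^*_A(X,Y)$ is finitely generated over $H$ for all modules $X$ and $Y$ \cite{EHSST}, and it is invariant under derived equivalence \cite{KPS}. Theorem~\ref{thm:main} therefore has the following application, whose statement does not mention Hochschild cohomology.

\begin{cor}
Let $A$ be a tame symmetric algebra over an algebraically closed field of positive characteristic, and suppose that $E(A)$ is noetherian. Then, for every module $X$, the algebra $\Ext^*_A(X,X)$ is a finitely generated module over a noetherian central subalgebra. Moreover, every finite dimensional algebra which is derived equivalent to $A$ has a noetherian Ext algebra.
\end{cor}

We end by noting that ``symmetric'' cannot be replaced by ``selfinjective'' in Theorem~\ref{thm:main}. The algebra $K\langle a,b\rangle/(a^2,b^2,ab-qba)$, with $q\neq0$, is one of the Koszul Brauer graph algebras of \cite{GSST}, with a nontrivial quantizing function. It is tame and its Ext algebra is a quantum plane, which is noetherian. If $q$ is not a root of unity, then its Hochschild cohomology is finite dimensional \cite{BGMS}, and so \Fg{} fails. In this example, as in that of Enomoto \cite{En}, the functor $\Omega^2$ moves the members of a one-parameter family of modules. For a tame symmetric algebra we have $\Omega^2=\tau$, and Theorem~\ref{thm:CB} rules this out.

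\end{document}
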